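\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\pmf}{\mathcal{PMF}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Singularity by counting multicurves]{Singularity of harmonic measures on the mapping class group by counting multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kaimanovich and Masur, a non-elementary random walk on the mapping class group has a harmonic measure on the space $\pmf$ of projective measured foliations. Gadre proved that this measure is singular with respect to Lebesgue measure when the steps of the walk take finitely many values. We give a short proof of Gadre's theorem. It rests on one inequality for intersection numbers and a count of multicurves, and uses neither interval exchanges, the curve complex, the Teichm\"uller flow, nor the ergodicity of Lebesgue measure.
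\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be the mapping class group of an orientable surface $\Sigma$ of finite type. It acts on the Teichm\"uller space $T(\Sigma)$ and on its Thurston boundary $\pmf$. A probability distribution $\mu$ on $G$ is called \emph{non-elementary} if the group generated by its support contains two pseudo-Anosov elements with disjoint fixed point sets in $\pmf$. For such $\mu$, Kaimanovich and Masur \cite{KM} proved that the orbit of a point of $T(\Sigma)$ under the random walk almost surely has a limit in $\pmf$. The law $\nu$ of the limit is the \emph{harmonic measure}. The space $\pmf$ also carries a Lebesgue measure class, given by train track coordinates. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Gadre \cite{Gad}]\label{singular}
For every finitely supported non-elementary distribution $\mu$ on $G$, the harmonic measure $\nu$ and the Lebesgue measure class on $\pmf$ are mutually singular.
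\end{theorem}

The distribution need not be symmetric, and its support need not generate $G$. We quote only the theorem of Kaimanovich and Masur, which defines $\nu$, and basic facts about surfaces and measured foliations.

\subsection{Earlier work:}
The first result of this kind is due to Guivarc'h and Le Jan \cite{GL}, who studied winding around the cusps of a hyperbolic surface. Gadre saw that Dehn twists can play the role of the cusps: a long twist is polynomially rare for Lebesgue measure and exponentially rare for harmonic measure. His proof uses a distortion theorem for non-classical interval exchanges, the geometry of the curve complex, a decay theorem of Maher, efficient position for train tracks, and the ergodicity of $G$ on $\pmf$.

Gadre, Maher and Tiozzo \cite{GMT} gave a second proof, which allows distributions with finite first moment in the word metric. It uses the ergodicity of the Teichm\"uller flow, volume estimates for the thin part, linear progress in the curve complex, and sublinear tracking. Kim and Zimmer \cite{KZ} treat general Patterson--Sullivan measures, for relatively hyperbolic subgroups of $G$ that contain a multitwist. Some hypothesis on $\mu$ is needed, since Eskin and Rafi \cite{ER} have constructed infinitely supported distributions whose harmonic measure is in the Lebesgue class. For cocompact Fuchsian groups, singularity was recently proved by B\'enard \cite{Ben} and by Kosenko and Tiozzo \cite{KT}, using quite different methods.

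\subsection{The argument and its sources:}
Call a curve \emph{$k$-bounded} if it twists at most $k$ times about every other curve. The \emph{shadow} of a curve is the set of foliations that it approximates well, in the sense of Dirichlet. We count the $k$-bounded curves whose shadow contains a given foliation. For Lebesgue measure the mean of this count is $O(k^h)$, where $h=\dim T(\Sigma)$. On the other hand, $N$ steps of the walk typically produce on the order of $N$ curves that are $O(\log N)$-bounded and whose shadows contain the limit point. The theorem follows because $(\log N)^h=o(N)$.

The contrast between polynomial and exponential rates is Gadre's. What we add is the count in Proposition~\ref{count}, which replaces all the dynamics on the Lebesgue side, and the observation that Lemma~\ref{key} supplies all the upper bounds on twisting that are needed.

Several ingredients have known antecedents. The twisting number is Minsky's \cite{Min}, and is a real-valued form of the annular projection of Masur and Minsky \cite{MM}. Lemma~\ref{key} is a variant of the classical intersection inequalities for Dehn twists \cite{FLP,Iva}. Corollary~\ref{behrstock} is Behrstock's inequality \cite{Beh} for annuli, of which Leininger gave an elementary proof (see \cite{Man}). Lemma~\ref{decay} is an annular version of Maher's theorem in \cite{Gad}. Proposition~\ref{bounded} is a version of the logarithmic bound of Sisto \cite{Sis} and Sisto and Taylor \cite{ST}. Its proof follows the plan of \cite{ST}, where the use of Behrstock's inequality to limit the number of relevant annuli is credited to Aougab, Taylor and Webb. All of these statements are proved here in full.

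\subsection{Outline of the paper:}
Sections~\ref{Teich} and~\ref{Random} state the facts that we quote and draw some first consequences. Section~\ref{Torus} illustrates the count for the torus. Section~\ref{Twist} treats twisting numbers. Sections~\ref{Leb} and~\ref{Harm} contain the estimates for Lebesgue measure and for the random walk, and Section~\ref{Singular} combines them.

\section{Preliminaries from Teichm\"uller theory}\label{Teich}

Let $\Sigma$ have genus $\mathsf g$ and $p$ punctures, and put $h=6\mathsf g-6+2p$. Adding a puncture to the closed torus changes none of the objects in Theorem~\ref{singular}, and a sphere with at most three punctures has finite mapping class group. So we assume that $h\ge2$.

\subsection{Curves and foliations:}
See \cite{FLP,PH} for the following facts. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. A \emph{system} is a non-empty finite formal sum of curves, with repetitions allowed. It is a \emph{multicurve} if its curves are pairwise disjoint. There are at most $h/2$ distinct pairwise disjoint curves.

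Multicurves are points of the space $\mf$ of measured foliations, and their projective classes are dense in the compact space $\pmf$. The geometric intersection number extends to a continuous, symmetric, $G$-invariant function $i$ on $\mf\times\mf$, homogeneous in each variable. We extend it additively to systems, and say that two systems \emph{cross} if their intersection number is positive.

Fix a system $x=\alpha_1+\dots+\alpha_q$ that fills $\Sigma$, and write
\[
\alpha=\alpha_1,\qquad |\lambda|=i(x,\lambda)\quad\text{for }\lambda\in\mf .
\]
Then $|\lambda|>0$ for $\lambda\ne0$, and $\{|\lambda|=1\}$ is homeomorphic to $\pmf$. Let $T_\beta$ be the Dehn twist about a curve $\beta$. For a multicurve $\sigma$ and $n\ge1$, counting the crossings of $x$ with the obvious representative of $T_\beta^n\sigma$ gives
\begin{equation}\label{growth}
|T_\beta^n\sigma|\le|\sigma|+n\,i(\beta,\sigma)\,|\beta| .
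\end{equation}

\begin{definition}
For $R\ge1$, the \emph{shadow} of a curve $\beta$ is the open set
\[
O_R(\beta)=\bigl\{[\lambda]\in\pmf:\ 0<i(\beta,\lambda)\,|\beta|<R\,|\lambda|\bigr\}.
\]
\end{definition}

\subsection{Lebesgue measure on $\pmf$:}
Train track charts are $h$-dimensional cones whose non-zero integer points are the multicurves. Consequently the measures $L^{-h}\sum_\sigma\delta_{\sigma/L}$, summed over all multicurves, converge weakly as $L\to\infty$ to a measure $m$ on $\mf$ that is a Lebesgue measure in each chart. This is the Thurston measure; see \cite{PH} and \cite[Section 3]{Mir}. Put $m_0=m\{|\lambda|<1\}$. The Lebesgue class on $\pmf$ is represented by the probability measure
\[
\ell(E)=m_0^{-1}\,m\{\lambda:\ 0<|\lambda|<1,\ [\lambda]\in E\}.
\]
The set $\{|\lambda|=1\}$ is $m$-null by homogeneity. So weak convergence gives, for every open $O\subset\pmf$,
\begin{equation}\label{lattice}
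\lim_{L\to\infty}\frac{\#\{\sigma:|\sigma|<L\}}{m_0L^h}=1,
\qquad
\ell(O)\le\liminf_{L\to\infty}\frac{\#\{\sigma:|\sigma|<L,\ [\sigma]\in O\}}{m_0L^h}.
\end{equation}

\section{Random walks}\label{Random}

Let $g_1,g_2,\dots$ be independent with law $\mu$, and let $\omega_n=g_1\cdots g_n$, with $\omega_0=1$. We use the following result of \cite{KM}; for punctured surfaces see also \cite{FM}.

\begin{theorem}[Kaimanovich--Masur]\label{KMthm}
Let $\mu$ be non-elementary and let $X\in T(\Sigma)$. Almost surely, $\omega_nX$ converges in the Thurston compactification to a minimal, uniquely ergodic point $\xi\in\pmf$. The law $\nu$ of $\xi$ has no atoms.
\end{theorem}

Here minimal means having positive intersection number with every curve. A minimal, uniquely ergodic foliation has intersection number zero only with its own multiples \cite{Ree,KM}. The point $\omega_n^{-1}\xi$ is the limit of the walk with steps $g_{n+1},g_{n+2},\dots$. Hence
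\begin{equation}\label{markov}
\omega_n^{-1}\xi\ \text{ has law $\nu$ and is independent of }g_1,\dots,g_n .
\end{equation}

For non-zero $\zeta\in\mf$ and $\epsilon\ge0$, let $Z_\epsilon(\zeta)=\{[\lambda]:\ i(\zeta,\lambda)\le\epsilon|\zeta||\lambda|\}$.

\begin{lemma}\label{small}
For every $\delta>0$ there is $\epsilon\in(0,1]$ such that $\nu(Z_\epsilon(\zeta))\le\delta$ for all $\zeta\neq0$.
\end{lemma}

\begin{proof}
Otherwise there are $\zeta_j$ with $|\zeta_j|=1$ and $\nu(Z_{1/j}(\zeta_j))>\delta$. Pass to a subsequence along which $\zeta_j\to\zeta$. By continuity of $i$, a point lying in infinitely many of these sets lies in $Z_0(\zeta)$. So $\nu(Z_0(\zeta))\ge\delta$. But $Z_0(\zeta)$ contains no minimal, uniquely ergodic point other than possibly $[\zeta]$, so it is $\nu$-null by Theorem~\ref{KMthm}.
\end{proof}

\begin{lemma}\label{shadow}
For every $\delta>0$ there are integers $R,M\ge1$ such that, for all $n$,
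\begin{enumerate}
\item $\PP\bigl(\xi\notin O_R(\omega_n\alpha)\bigr)\le\delta$;
\item $\PP\bigl(\omega_{n'}\alpha=\omega_n\alpha\text{ for some }n'\ge n+M\bigr)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\epsilon$ from Lemma~\ref{small}, and $R\ge q/\epsilon$. Condition on $\omega_n=g$, and write $\xi=[g\eta]$. Among the curves $g^{-1}\alpha_1,\dots,g^{-1}\alpha_q$, choose $\zeta$ with $|\zeta|$ largest. Since $\alpha$ is one of the curves of $x$,
\[
|g\alpha|=\sum_{j=1}^q i(g^{-1}\alpha_j,\alpha)\le q|\zeta|,
\qquad
i(g\alpha,g\eta)=i(\alpha,\eta)\le|\eta| .
\]
By \eqref{markov}, we have $[\eta]\notin Z_\epsilon(\zeta)$ with probability at least $1-\delta$. In that case
\[
i(g\alpha,g\eta)\,|g\alpha|\le q|\zeta||\eta|<R\,i(\zeta,\eta)\le R\,i(g^{-1}x,\eta)=R\,|g\eta| .
\]
The left side is almost surely positive, because $\xi$ is minimal.

(2) The probability does not depend on $n$, so it is enough to show that almost surely $\omega_n\alpha=\alpha$ for only finitely many $n$. Convergence of $\omega_nX$ to $\xi=[\lambda]$ means that there are $c_n\to0$ such that the hyperbolic lengths satisfy $c_n\len_{\omega_nX}(a)\to i(\lambda,a)$ for every curve $a$. As $i(\lambda,\alpha)>0$, we get $\len_X(\omega_n^{-1}\alpha)=\len_{\omega_nX}(\alpha)\to\infty$, which suffices.
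\end{proof}

\section{The $PSL(2,\Z)$ example}\label{Torus}

This section is only motivation. On the torus, curves are fractions and projective foliations are slopes; we restrict to slopes in $(0,1)$. Up to constants, the shadow of $r/s$ is the interval of radius $R/s^2$ about it, and the twists of $r/s$ are its continued fraction coefficients.

Suppose that $r/s$ has coefficients $a_1,\dots,a_n\le k$. The slopes whose expansion begins with $a_1,\dots,a_n$ and continues with a coefficient greater than $k$ form an interval of length at least $1/((k+2)s^2)$. These intervals are disjoint, since an expansion has only one first coefficient greater than $k$. Therefore $\sum s^{-2}\le k+2$, the sum being over all such fractions, and their shadows have total length $O(Rk)$.

On a general surface we produce the large coefficient by applying a power of a Dehn twist. Disjointness is replaced by a bound on multiplicity, which comes from the next section.

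\section{Twisting numbers}\label{Twist}

Fix a complete hyperbolic metric of finite area, so that $\Sigma=\HH^2/\Pi$, and represent curves by geodesics. For each curve $\beta$, choose a lift $B_0$ and upper half-plane coordinates in which $B_0$ is the imaginary axis. Its stabilizer in $\Pi$ is generated by $\phi(z)=e^bz$, where $b$ is the length of $\beta$. Write the endpoints of a geodesic $A$ crossing $B_0$ as $-e^{b\,u(A)}$ and $e^{b\,v(A)}$. The map $\phi$ adds $1$ to both $u$ and $v$, so it preserves
\[
\theta(A)=v(A)-u(A).
\]
The points where a curve $a$ crosses $\beta$ correspond bijectively to the $\phi$-orbits of lifts of $a$ that cross $B_0$. Thus each such point has a value of $\theta$.

\begin{definition}
If a system $\sigma$ crosses $\beta$, its \emph{twisting number} $\tw_\beta(\sigma)$ is the average of $\theta$ over its $i(\sigma,\beta)$ crossings with $\beta$, counted with multiplicity. For two such systems, put
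\[
d_\beta(\sigma,\sigma')=|\tw_\beta(\sigma)-\tw_\beta(\sigma')| .
\]
\end{definition}

The function $d_\beta$ satisfies the triangle inequality. Every translate $gx$ of $x$ crosses every curve, so $\tw_\beta(gx)$ is always defined.

\begin{lemma}\label{dehn}
If $\sigma$ crosses $\beta$ and $n\ge1$, then $d_\beta(\sigma,T_\beta^n\sigma)>n-2$.
\end{lemma}

\begin{proof}
Represent $T_\beta^n$ by a diffeomorphism supported in a thin collar of $\beta$. Remove the preimage of the collar from $\HH^2$, and let $U_-$ and $U_+$ be the components adjacent to the strip about $B_0$, on the left and on the right. Let $F$ be the lift of the diffeomorphism that is the identity on $U_-$. It commutes with $\phi$, and on $U_+$ it equals $\phi^{n'}$, where $n'=\pm n$. The extension of $F$ to $\partial\HH^2$ carries the endpoints of lifts of $\sigma$ to the endpoints of lifts of $T_\beta^n\sigma$. In the coordinates $u$ and $v$, it acts by increasing maps $F_-,F_+\colon\R\to\R$ that commute with translation by $1$.

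The components of $\Sigma\setminus\beta$ have negative Euler characteristic. So $U_-$ accumulates at some negative real number and $U_+$ at some positive real number. Hence $F_-$ and $F_+-n'$ each have a fixed point, and therefore fix a coset of $\Z$. Being increasing, they move every point by less than $1$. Thus $F$ changes each value of $\theta$ by $n'$ with an error less than $2$, and the same holds for the average.
\end{proof}

\begin{lemma}\label{key}
If the systems $\sigma$ and $\sigma'$ both cross $\beta$, then
\[
d_\beta(\sigma,\sigma')\le 2+\frac{2\,i(\sigma,\sigma')}{i(\sigma,\beta)\,i(\sigma',\beta)} .
\]
\end{lemma}

\begin{proof}
For geodesics $A,A'$ crossing a lift $B$ of $\beta$, let $c_B(A,A')$ be the number of translates of $A'$ under the stabilizer of $B$ that cross $A$. Write $c=c_{B_0}$. If $A$ and $A'$ cross $B_0$, then $\phi^jA'$ crosses $A$ exactly when the integer $j$ lies strictly between $u(A)-u(A')$ and $v(A)-v(A')$. Therefore
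\begin{equation}\label{theta}
|\theta(A)-\theta(A')|\le c(A,A')+1 .
\end{equation}
We claim that for any curves $a$ and $a'$,
\begin{equation}\label{triples}
\sum_{c(A,A')\ge2}c(A,A')\le 2\,i(a,a'),
\end{equation}
where $A$ and $A'$ run over representatives of the $\phi$-orbits of lifts of $a$ and $a'$ that cross $B_0$. Granting this, sum \eqref{theta} over all pairs consisting of a crossing of $\sigma$ with $\beta$ and a crossing of $\sigma'$ with $\beta$. The total is at most $2\,i(\sigma,\beta)\,i(\sigma',\beta)+2\,i(\sigma,\sigma')$. Dividing by the number of pairs proves the lemma.

The left side of \eqref{triples} is the number of $\Pi$-orbits of triples $(A,A',B)$ of pairwise crossing lifts of $a,a',\beta$ with $c_B(A,A')\ge2$. There are $i(a,a')$ orbits of crossing pairs $(A,A')$. So it is enough to show that each pair belongs to at most two such triples.

The lifts of $\beta$ that cross both $A$ and $A'$ are pairwise disjoint, and so are linearly ordered along $A$. All but at most two of them lie between two others. Let $B$ lie between two others. After translating by $\Pi$, we may assume that $B=B_0$. Then some lift $B_+$ to the right of $B_0$ crosses both $A$ and $A'$. Distinct lifts of $\beta$ share no endpoint, so the endpoints of $B_+$ bound an interval of the $v$-line. This interval has length at most $1$, because $B_+$ does not cross $\phi B_+$. Its interior contains $v(A)$ and $v(A')$, so $|v(A)-v(A')|<1$. The same argument on the left gives $|u(A)-u(A')|<1$. The only integer that can lie between these two differences is $0$. Hence $c_B(A,A')\le1$, as required.
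\end{proof}

\begin{corollary}\label{behrstock}
If the curves $\beta$ and $\gamma$ cross, and the system $\sigma$ crosses both, then $d_\beta(\gamma,\sigma)\le4$ or $d_\gamma(\beta,\sigma)\le4$.
\end{corollary}

\begin{proof}
By symmetry, assume that $i(\sigma,\gamma)\le i(\sigma,\beta)$. Lemma~\ref{key} gives $d_\beta(\gamma,\sigma)\le4$.
\end{proof}

\section{The Lebesgue measure estimate}\label{Leb}

\begin{definition}
A curve $\beta$ is \emph{$k$-bounded} if $d_\gamma(x,\beta)\le k$ for every curve $\gamma$ that crosses $\beta$. Let $\mathcal S_k$ be the set of $k$-bounded curves.
\end{definition}

\begin{proposition}\label{count}
For all integers $k,R\ge1$,
\[
\sum_{\beta\in\mathcal S_k}\ell(O_R(\beta))\le h\,(13kR)^h .
\]
\end{proposition}

\begin{proof}
Say that a multicurve $\sigma$ is \emph{twisted about} $\beta$ if it crosses $\beta$ and $d_\beta(x,\sigma)>k+4$. Suppose that $\sigma$ is twisted about two crossing curves $\beta,\gamma\in\mathcal S_k$. By Corollary~\ref{behrstock} we may assume that $d_\beta(\gamma,\sigma)\le4$. Since $\gamma$ is $k$-bounded,
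\[
d_\beta(x,\sigma)\le d_\beta(x,\gamma)+d_\beta(\gamma,\sigma)\le k+4,
\]
a contradiction. So a multicurve is twisted about at most $h/2$ curves of $\mathcal S_k$.

Now consider a pair $(\beta,\sigma)$, where $\beta\in\mathcal S_k$ and $\sigma$ is a multicurve with $|\sigma|<L$ and $[\sigma]\in O_R(\beta)$. By Lemma~\ref{dehn}, at least one of $\sigma$ and $T_\beta^{2k+10}\sigma$ is twisted about $\beta$. Choose one that is, and call it $\sigma'$. By \eqref{growth} and the definition of the shadow,
\[
|\sigma'|<\bigl(1+(2k+10)R\bigr)L\le13kRL .
\]
A given $\sigma'$ arises from at most $h$ pairs, since there are at most $h/2$ choices for $\beta$ and then at most two for $\sigma$. Hence
\[
\sum_{\beta\in\mathcal S_k}\#\{\sigma:|\sigma|<L,\ [\sigma]\in O_R(\beta)\}\le h\cdot\#\{\sigma':|\sigma'|<13kRL\}.
\]
Divide by $m_0L^h$ and let $L\to\infty$. The proposition follows from \eqref{lattice} and Fatou's lemma.
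\end{proof}

\section{Twisting along sample paths}\label{Harm}

Since $\mu$ has finite support, we can fix an integer $D\ge8$ such that $D\ge2+2\,i(x,g'x)$ for all $g'\in\operatorname{supp}\mu\cup\{1\}$. By Lemma~\ref{key} and the invariance of $i$, for all $g\in G$, all $g'\in\operatorname{supp}\mu$ and all curves $\gamma$,
\begin{equation}\label{step}
d_\gamma(gx,gg'x)\le D,\qquad\text{and}\qquad d_\gamma(gx,g\alpha)\le D\ \text{ if $g\alpha$ crosses $\gamma$}.
\end{equation}

\subsection{Exponential decay for one curve:}

\begin{lemma}\label{decay}
There is an integer $K\ge1$ such that for every curve $\gamma$, every $g\in G$ and every integer $j\ge0$,
\[
\PP\Bigl(\sup_n d_\gamma(gx,g\omega_nx)>jK\Bigr)\le2^{-j}.
\]
\end{lemma}

\begin{proof}
Take $\epsilon$ from Lemma~\ref{small} with $\delta=1/3$, and put $K_0=4+4/\epsilon$. Fix $\gamma$. For $g\in G$, define the closed set
\[
Y_g=\{[\lambda]\in\pmf:\ i(\gamma,\lambda)\le\epsilon\,i(gx,\lambda)\}.
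\]
Since $|g^{-1}\gamma|\ge1$, we have $g^{-1}Y_g\subset Z_\epsilon(g^{-1}\gamma)$, and so $\nu(g^{-1}Y_g)\le1/3$. By Lemma~\ref{key}, a multicurve $\sigma$ with $[\sigma]\notin Y_g$ satisfies $d_\gamma(gx,\sigma)\le K_0/2$. So if $d_\gamma(gx,g'x)>K_0$, then $Y_g\cup Y_{g'}$ contains the class of every multicurve, and by density $Y_g\cup Y_{g'}=\pmf$.

Let $\tau$ be the first time $n$ at which $d_\gamma(gx,g\omega_nx)>K_0$. Condition on values of $g_1,\dots,g_n$ for which $\tau=n$, and put $g'=g\omega_n$. By \eqref{markov}, the point $g\xi=g'(\omega_n^{-1}\xi)$ lies outside $Y_{g'}$, and hence in $Y_g$, with probability at least $2/3$. Therefore
\[
\tfrac23\,\PP(\tau<\infty)\le\PP(g\xi\in Y_g)\le\tfrac13,
\]
so that $\PP(\tau<\infty)\le1/2$.

Choose $K\ge K_0+D$. By \eqref{step}, $d_\gamma(gx,g\omega_nx)\le K$ for all $n\le\tau$. So if the supremum in the lemma exceeds $(j+1)K$, then $\tau<\infty$ and $d_\gamma(g\omega_\tau x,g\omega_nx)>jK$ for some $n>\tau$. The lemma now follows, for all $g$ at once, by induction on $j$ and the Markov property at time $\tau$.
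\end{proof}

\subsection{All curves at once:}

\begin{proposition}\label{bounded}
For all integers $n,j\ge1$,
\[
\PP\bigl(\omega_n\alpha\notin\mathcal S_{jK+5D}\bigr)\le h\,n^2\,2^{-j}.
\]
\end{proposition}

\begin{proof}
Write $x_t=\omega_tx$. For $0<s<t\le n$, let $\Gamma_{s,t}$ be the set of curves $\gamma$ for which the three systems $x,x_s,x_t$ have pairwise $d_\gamma$-distance greater than $8$. No two curves $\beta,\gamma\in\Gamma_{s,t}$ cross. For if they did, two of the three systems would satisfy the same alternative in Corollary~\ref{behrstock}, and would be within $8$ of each other for $d_\beta$ or for $d_\gamma$. Hence $\#\Gamma_{s,t}\le h/2$.

The set $\Gamma_{s,t}$ depends only on $g_1,\dots,g_t$. Conditioning on these steps and applying Lemma~\ref{decay} with $g=\omega_t$, we obtain
\begin{equation}\label{union}
\PP\bigl(d_\gamma(x_t,x_n)>jK\text{ for some }\gamma\in\Gamma_{s,t}\bigr)\le h\,2^{-j}.
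\end{equation}

Now suppose that $d_\gamma(x,\omega_n\alpha)>jK+5D$ for some $\gamma$ crossing $\omega_n\alpha$, and put $f(t)=d_\gamma(x,x_t)$. Then $f(0)=0$. By \eqref{step}, $f$ changes by at most $D$ at each step, and $f(n)>jK+4D$. So there are times $0<s<t\le n$ with
\[
D<f(s)\le2D,\qquad 3D<f(t)\le4D .
\]
As $D\ge8$, it follows that $\gamma\in\Gamma_{s,t}$. Moreover $d_\gamma(x_t,x_n)\ge f(n)-f(t)>jK$. Summing \eqref{union} over the pairs $(s,t)$ completes the proof.
\end{proof}

\section{The singular set}\label{Singular}

\begin{proof}[Proof of Theorem~\ref{singular}]
Fix $0<\delta<1/6$, and take $R$ and $M$ from Lemma~\ref{shadow}. For $N\ge2$, put
\[
k=\bigl\lceil\log_2(hN^2/\delta)\bigr\rceil K+5D,
\]
so that $k=O(\log N)$. Let $E_N$ be the open set of points of $\pmf$ that lie in $O_R(\beta)$ for at least $N/(2M)$ distinct curves $\beta\in\mathcal S_k$. By Proposition~\ref{count} and Markov's inequality,
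\[
\ell(E_N)\le\frac{2Mh\,(13kR)^h}{N}\longrightarrow0\qquad\text{as }N\to\infty .
\]

Call a time $n\in\{1,\dots,N\}$ \emph{good} if
\[
\omega_n\alpha\in\mathcal S_k,\qquad \xi\in O_R(\omega_n\alpha),\qquad \omega_{n'}\alpha\ne\omega_n\alpha\ \text{ for all }n'\ge n+M .
\]
By Proposition~\ref{bounded} and Lemma~\ref{shadow}, each of these three conditions fails with probability at most $\delta$. So the expected number of times that are not good is at most $3\delta N$, and with probability at least $1-6\delta$ there are at least $N/2$ good times. By the third condition, a given curve equals $\omega_n\alpha$ for at most $M$ good times $n$. Hence $\xi\in E_N$ whenever there are at least $N/2$ good times, and
\[
\nu(E_N)\ge1-6\delta .
\]

For each integer $r\ge3$, take $\delta=2^{-r}$ and $N$ large. This gives an open set $E^{(r)}$ with $\ell(E^{(r)})\le2^{-r}$ and $\nu(E^{(r)})\ge1-6\cdot2^{-r}$. By the Borel--Cantelli lemma, the set $\limsup_r E^{(r)}$ has Lebesgue measure zero and harmonic measure one.
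\end{proof}

\subsection{Concluding remarks:}
Finite support was used only to choose the constant $D$ in \eqref{step}. Dehn twists were applied only in Proposition~\ref{count}, which does not involve $\mu$. This is why the group generated by the support need not contain any. The exponent $h$ in that proposition is not optimal for the torus, as Section~\ref{Torus} shows, and the argument as given does not recover the first moment theorem of \cite{GMT}.

\end{document}
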